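\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\QED}{\hfill QED\medskip}
\newcommand{\pf}[1]{\noindent{\bf #1:}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Do particles find the regular simplex by themselves?]
{Constant width, stability, and the self-assembly of particles into equilateral triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

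\begin{abstract}
When particles repel mildly at short range and attract strongly at long range, according to a difference of power laws, their ground state is known to be a regular simplex. We ask whether the dynamics actually leads there. In the plane we show that every stable equilibrium either sits exactly on the vertices of a unit equilateral triangle or is close to a two-point state. The attraction required does not depend on the number or the masses of the particles. Hence almost every trajectory starting below the energy of the two-point states converges to a triangle. For quadratic repulsion and given masses, almost every trajectory does so, whatever its energy. This answers the planar, strongly attractive, finite-particle case of a question of Sun, Uminsky and Bertozzi. Self-assembly fails in every dimension $n\ge22$.

The proof rests on a family of deformations of bodies of constant width, which change each distance at a rate bounded by its deficit from the diameter.
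\end{abstract}

\maketitle

\noindent\emph{Keywords: aggregation equation, self-assembly, mildly repulsive, power law potentials, local minimizer, constant width, Reuleaux polygon, equilibrium stress, spherical design}

\noindent\emph{MSC2020 Classification 70F45, 35Q92, 37C70, 52A10, 52C25}

\section{Introduction}

To a compactly supported probability measure $\mu$ on $\R^n$ we assign the interaction energy
\begin{equation}\label{energy}
\cE(\mu)=\iint W(x-y)\,d\mu(x)d\mu(y),\qquad W=W_\al-W_\bt,\qquad W_\al(x)=\frac{|x|^\al}{\al},
\end{equation}
with exponents in the mildly repulsive range $\al>\bt\ge2$. This energy decreases along the aggregation equation
\begin{equation}\label{pde}
\p_t\mu=\nabla\cdot(\mu\,\nabla W*\mu).
\end{equation}
For $N$ particles with positive masses $m_i$ summing to one, the equation reads
\begin{equation}\label{ode}
\dot x_i=-\sum_{j=1}^N m_j\nabla W(x_i-x_j),\qquad i=1,\dots,N.
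\end{equation}

The ground states are well understood when the attraction is strong. Lim and McCann \cite{LM} proved that for each $\bt\ge2$ and large $\al$ they are the uniform measures on the vertices of a unit regular simplex. Davies, Lim and McCann \cite{DLM} showed that $\al>4$ suffices, and Lim and Seo \cite{LS} recently extended uniqueness to small nonlinear diffusion. Simplices carrying unequal masses are local minimizers in the transportation metric $d_\infty$, provided $\bt>2$ or $\al$ is large in terms of the masses \cite[Theorem 1.6]{LM}. Their asymptotic stability was studied by Simione \cite{Simione}.

None of this shows that particles \emph{form} a simplex, for they might be trapped in some other stable state. Sun, Uminsky and Bertozzi \cite{SUB} met the case $\bt=2$ in their study of self-similar collapse, and asked whether simplices are global attractors. Lim and McCann observed that unequal masses prevent the \emph{uniform} simplex from being one, which leaves the question of shape. On the possible traps, Balagu\'e, Carrillo, Laurent and Raoul \cite{BCLR} bounded the dimension of local minimizers, and Carrillo, Figalli and Patacchini \cite{CFP} proved that their supports consist of isolated points when $\bt>2$. Kang, Kim, Lim and Seo \cite{KKLS} obtained finer results on the line. We know of no classification of the stable states in any dimension $n\ge2$. The proofs for ground states do not help here, since they compare measures by relocating mass over long distances, which the dynamics cannot do.

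We give such a classification in the plane, using only first and second variations.

\begin{definition}[Stable equilibria, triangles and dumbbells]
(a) A compactly supported probability measure $\mu$ is an \emph{equilibrium} if $\nabla W*\mu=0$ on $\spt\mu$. It is \emph{stable} if in addition every Lipschitz vector field $V$ satisfies
\begin{equation}\label{stable}
\iint \nabla^2W(x-y)[\delta V,\delta V]\,d\mu(x)d\mu(y)\ge0,\qquad \delta V:=V(x)-V(y).
\end{equation}
(b) A \emph{triangle} is a probability measure whose support consists of exactly three points at unit distance from each other. A \emph{dumbbell} is a measure $m\delta_a+(1-m)\delta_b$ with $|a-b|=1$ and $0\le m\le1$.
\end{definition}

Compactly supported $d_\infty$-local minimizers are stable equilibria. So are all critical points of the $N$-particle energy with non-negative Hessian. As $\al\to\infty$, the least energy of a dumbbell tends to $-\frac1{2\bt}$, and that of a triangle to $-\frac2{3\bt}$. We write $d_2$ for the quadratic transportation metric.

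\begin{theorem}[Stable planar states are triangles or nearly dumbbells]\label{T:stable}
Fix $\bt\ge2$ and $\ep>0$. There is $\al_0=\al_0(\bt,\ep)$ such that for $\al\ge\al_0$ every stable equilibrium $\mu$ on $\R^2$ is a triangle or lies within $d_2$-distance $\ep$ of a dumbbell. If $\cE(\mu)\le-\frac1{2\bt}-\ep$, then $\mu$ is a triangle.
\end{theorem}

Our second result describes where the particles go.

\begin{theorem}[Almost sure self-assembly]\label{T:assembly}
Let $n=2$.

(a) Take $\bt,\ep$ and $\al\ge\al_0$ as in Theorem \ref{T:stable}, any $N$, and any masses. For Lebesgue almost every initial configuration, the solution of \eqref{ode} converges to a stable equilibrium. For almost every initial configuration of energy at most $-\frac1{2\bt}-\ep$, the limit is a triangle.

(b) Let $\bt=2$, and fix $N\ge3$ and the masses. If $\al$ is sufficiently large, then for almost every initial configuration in $(\R^2)^N$ the solution of \eqref{ode} converges to a triangle.
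\end{theorem}

\begin{corollary}[Generic self-assembly for the aggregation equation]\label{C:pde}
Fix $\bt\ge2$ and $\ep>0$, and let $\al$ be sufficiently large. Among compactly supported planar initial data with $\cE<-\frac1{2\bt}-\ep$, there is a $d_\infty$-open and dense set for which the solution of \eqref{pde} converges in $d_\infty$ to a triangle.
\end{corollary}

In contrast with the results on ground states, some restriction on the dimension is necessary.

\begin{theorem}[Self-assembly fails in high dimensions]\label{T:high}
Let $n\ge22$ and $\bt\ge2$, and take $N=n+253$ equal masses. For all large $\al$, a non-empty open set of initial configurations converges under \eqref{ode} to equilibria consisting of $N$ distinct points.
\end{theorem}

\begin{remark}[The shape of attractive collapse]
Let $y_i(t)$ solve \eqref{ode} with the purely attractive potential $W_\al$ and barycenter $0$. Then $x_i=e^sy_i$ solves \eqref{ode} with $\bt=2$ in the time $s$ defined by $e^{(\al-2)s}=1+(\al-2)t$. These are the similarity variables of \cite{SUB}. Theorem \ref{T:assembly}(b) thus says that almost every planar configuration collapses in the shape of an equilateral triangle.
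\end{remark}

\begin{remark}[Limitations and open questions]
The second alternative in Theorem \ref{T:stable} cannot be deleted. Take two unit triangles with a common edge, with equal masses at its ends and massless particles at the other two vertices. This equilibrium of \eqref{ode} is linearly stable modulo rigid motions, so it persists when the massless particles are given small equal masses. The threshold in Theorem \ref{T:assembly}(b) must therefore depend on the masses. We do not prove (b) for $\bt>2$, where exact dumbbells are degenerate saddles. Our thresholds come from compactness and are not explicit. Dimensions $3\le n\le21$ remain open.
\end{remark}

Like \cite{LM}, we argue from the hard confinement limit $\al=\infty$, in which attraction becomes a bound on the diameter. Section \ref{S:hard} shows that in this limit every state with more than three points admits a destabilizing deformation. The difficulty is to carry such a deformation back to finite $\al$. There each nearly diametral pair acts as a spring of stiffness proportional to $\al$, and the support may have structure on all scales. Section \ref{S:strong} overcomes this with an estimate that holds uniformly over all bodies of constant width. Section \ref{S:identify} upgrades approximate triangles to exact ones and treats the dynamics. An appendix proves Theorem \ref{T:high}.

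The two-vertex move used below is Blaschke's deformation of Reuleaux polygons \cite{Blaschke}. The language of stresses and flexes comes from rigidity theory, and our pentagon step is a case of Connelly's theorem on Cauchy polygons \cite{Connelly}, which we reprove. Multipliers on diameter graphs also appear in the study of maximal products of distances \cite{CDDHT}.

\section{Stability of mild repulsion with hard confinement}\label{S:hard}

We recall some standard facts on constant width \cite{MMO}. Put $e(\phi)=(\cos\phi,\sin\phi)$ and $\tau=e'$, and write $\tilde F(\phi)=F(\phi+\pi)$ for any function $F$. Every planar set of diameter at most $D$ lies in a convex body $K$ of constant width $D$. Such a body is strictly convex. Its boundary point $\xi(\phi)$ with outer normal $e(\phi)$ satisfies
\begin{equation}\label{width}
\xi'=r\tau,\qquad r\ge0,\qquad r+\tilde r=D,\qquad \xi-\tilde\xi=De .
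\end{equation}
The pairs $(\xi(\phi),\tilde\xi(\phi))$ are the only pairs in $K$ at distance $D$. The angles $\phi$ with $\xi(\phi)=x$ form the \emph{normal interval} $I_x$, whose length is at most $\pi/3$. If this length is positive, $x$ is a \emph{corner}. Since $r=0$ on $I_x$ and $r=D$ on $I_x+\pi$, the intervals of distinct corners have disjoint interiors in $\R/\pi\Z$.

\begin{definition}[Flexes]\label{D:flex}
For a bounded Borel function $p$ on $\p K$, put $P=p\circ\xi$ and
\[
c(p)=\int_0^{2\pi}P\,\tilde r\,e\,d\phi\in\R^2 .
\]
Call $p$ \emph{balanced} if $c(p)=0$. In that case any solution of $Z'=(P\tilde r-\tilde Pr)e/D$ is $\pi$-periodic. The vector field on $\p K$ given by
\begin{equation}\label{flex}
V(\xi(\phi))=P(\phi)\tau(\phi)+Z(\phi)
\end{equation}
is called a \emph{flex} with profile $p$.
\end{definition}

The right side of \eqref{flex} is constant on each normal interval, so $V$ is well defined. Flexes preserve diameters to first order, because
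\begin{equation}\label{diam}
V(\xi)-V(\tilde\xi)=(P+\tilde P)\tau .
\end{equation}
Let $\kappa$ be the image of $\tilde r\,d\phi$ under $\xi$. Note that $\kappa(\{x\})=D|I_x|$.

For the rest of this section $D=1$. Put $\omega(x,y)=|x-y|^{\bt-2}$, with $\omega\equiv1$ if $\bt=2$. Let $\mu$ be a probability measure on $K$. Let $\la\ge0$ be a finite symmetric measure on $\{(x,y)\in K^2:|x-y|=1\}$, representing the tension in the diameters. We assume the balance of forces
\begin{equation}\label{balance}
\iint \zeta(x)\cdot(x-y)\,d\la=\iint\zeta(x)\cdot(x-y)\,\omega\,d\mu d\mu
\end{equation}
for all bounded Borel fields $\zeta$. The normals at $x$ lie within $\pi/6$ of their bisector. Testing \eqref{balance} with non-negative multiples of this bisector shows that the marginal $\la_1$ of $\la$ satisfies $\la_1\le2\mu$. Define
\[
Q(V)=\iint|\delta V|^2\,\omega\,d\mu d\mu-\iint|\delta V|^2\,d\la .
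\]

\begin{theorem}[Hard confinement admits only simplices]\label{T:hard}
Assume \eqref{balance}, that $\spt\mu\subset\p K$, and that $Q(V)\le0$ for every flex $V$. Then $\mu$ is a triangle or a dumbbell.
\end{theorem}

\pf{Proof} Put $X=\spt\mu$. If $X$ has two points, \eqref{balance} forces their distance to be one. So assume $X$ has at least three points.

\smallskip
\emph{Step 1: $X$ is finite.} Suppose not. Then, after a reflection if necessary, $X$ contains a sequence of points whose normal intervals decrease monotonically to an angle $\phi_0$. Let $x_0=\xi(\phi_0)$ and $J=(\phi_0,\phi_0+\eta)$ with $\eta$ small. Let $T$ be the set of boundary points whose normal interval lies in $J$ or in $J+\pi$. As $\eta\downarrow0$ these sets decrease to the empty set, so $\mu(T)\to0$.

Choose three disjoint closed arcs $S_1,S_2,S_3$, in this order, each of positive $\mu$-measure and with all normals in $J$. Put $w_i=c(1_{S_i})$. If some $w_i=0$, take $p=1_{S_i}$ and $Z=0$. Otherwise the direction of $w_2$ lies strictly between those of $w_1$ and $w_3$. Then $w_2=a_1w_1+a_3w_3$ with $a_1,a_3>0$, and we take
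\[
p=1_{S_2}-a_11_{S_1}-a_31_{S_3},\qquad Z=0\ \text{ off } J+\pi\Z .
\]
On $S_1$ and $S_3$ we have $|Z|\le\eta|p|$, by integrating $Z'$ from the left and right ends of $J$ respectively. On $S_2$ we have $|Z|\le a_1|w_1|+\eta\le|w_2|+\eta\le2\eta$. So in either case $|V|\ge(1-2\eta)|p|$, and $V=0$ off $T$. It follows that, as $\eta\to0$,
\[
\iint|\delta V|^2\omega\,d\mu d\mu\ge2(A-o(1))\int p^2d\mu,\qquad A:=\int\omega(x_0,y)\,d\mu(y).
\]
No diameter has both ends in $\bigcup S_i$. Hence \eqref{diam}, and \eqref{balance} with $\zeta=p^2e(\phi_0)$, give
\[
\iint|\delta V|^2d\la=2\int p^2d\la_1\le2(B+o(1))\int p^2d\mu,
\]
where $B:=\int(x_0-y)\cdot e(\phi_0)\,\omega(x_0,y)\,d\mu(y)$. Since $\mu$ is not carried by $\{x_0,x_0-e(\phi_0)\}$, we have $B<A$. Thus $Q(V)>0$ for small $\eta$, a contradiction.

\smallskip
\emph{Step 2: no flex moves exactly one point of $X$.} Suppose $V(x)\neq0$ for some $x\in X$, while $V=0$ on $X\setminus\{x\}$. By \eqref{diam}, any $y\in X$ at unit distance from $x$ has $x-y\perp V(x)$. So there is at most one such $y$, and \eqref{balance} gives
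\[
\la_1(\{x\})=\mu(\{x\})\Big|\int(x-y)\,\omega\,d\mu(y)\Big|<\mu(\{x\})\int_{y\ne x}\omega\,d\mu(y).
\]
The inequality is strict because $X$ has a third point. It says exactly that $Q(V)>0$.

\smallskip
\emph{Step 3: $K$ is a Reuleaux polygon.} Each $x\in X$ is a corner. Otherwise $p=1_{\{x\}}$ would be balanced and would contradict Step 2. The intervals $I_x$, $x\in X$, leave finitely many open gaps in $\R/\pi\Z$. Suppose that some gap $J$ is not the interior of the normal interval of a single corner.

The boundary points with a normal in $J+\pi\Z$ form two arcs. These are disjoint from $X$, and their normal intervals lie in $\bar J$ modulo $\pi$. Their total $\kappa$-measure is $|J|$, and it is not concentrated at one point. So they contain two subarcs $S,S'$ of positive $\kappa$-measure whose normals do not overlap modulo $\pi$. Indeed, either one of the two arcs can be split in this way, or each contains a corner. The vectors $c(1_S)$ and $c(1_{S'})$ are then independent.

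Let $x\in X$ have its interval adjacent to $J$. Choose $a,a'$ so that $p=1_{\{x\}}+a1_S+a'1_{S'}$ is balanced. Take $Z=0$ on the complement of $I_x\cup\bar J$ in $\R/\pi\Z$, which is an arc on which $Z'=0$. Then $V$ vanishes on $X\setminus\{x\}$. Evaluating \eqref{flex} at the end of $I_x$ away from $J$ gives $|V(x)|=1$. This contradicts Step 2.

So the intervals of finitely many corners $x_1,\dots,x_k$ tile $\R/\pi\Z$. We list them in cyclic order, with indices modulo $k$. Consecutive corners are the ends of a diameter, no other two corners are, and $k$ is odd. If $k=3$ we are done. Assume $k\ge5$.

\smallskip
\emph{Step 4: two moves.} Any vectors $V_j$ with $V_j-V_{j+1}\perp x_j-x_{j+1}$ for all $j$ are the values of a flex at the corners. To see this, write $V_j-V_{j+1}=\psi_j\tau(\phi)$, where $e(\phi)=x_j-x_{j+1}$. Since $k$ is odd, we can solve $p_j+p_{j+1}=\psi_j$. Let $p=p_j$ at $x_j$, and $p=0$ elsewhere. The function $Z=V_j-p_j\tau$ on $I_{x_j}$ extends to a continuous $\pi$-periodic solution of the equation in Definition \ref{D:flex}, as required.

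Write $I_{x_j}=[\phi_{j-1},\phi_j]$ modulo $\pi$, and $\theta_j=\phi_j-\phi_{j-1}$. Then $x_j-x_{j+1}$ is parallel to $e(\phi_j)$. The following are flexes, with all unlisted $V_j$ equal to zero:
\begin{align}
V_1&=\frac{\tau(\phi_0)}{\sin\theta_1},\qquad V_2=-\frac{\tau(\phi_2)}{\sin\theta_2};\label{two}\\
V_1&=\frac{\tau(\phi_0)}{\sin\theta_1},\qquad V_2=\frac{e(\frac{\phi_1+\phi_2}2)}{\cos(\theta_2/2)},\qquad V_3=-\frac{\tau(\phi_3)}{\sin\theta_3}.\label{three}
\end{align}
If some corner were not in $X$, we could relabel so that $x_1\in X$ and $x_2\notin X$. Then \eqref{two} would contradict Step 2. So every $m_j:=\mu(\{x_j\})$ is positive.

For $i\ne j$ define the stress $\sigma_{ij}=\la(\{(x_i,x_j)\})-m_im_j\omega(x_i,x_j)$. It is negative unless $j=i\pm1$. By \eqref{balance}, $\sum_{j\ne i}\sigma_{ij}(x_i-x_j)=0$. Also
\begin{equation}\label{Qsigma}
\tfrac12Q(V)=\sum_is_i|V_i|^2+2\sum_{i<j}\sigma_{ij}V_i\cdot V_j,\qquad s_i:=-\sum_{j\ne i}\sigma_{ij}.
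\end{equation}
Let $\ell_i$ be the affine function equal to $1$ at $x_i$ and to $0$ at $x_{i\pm1}$. The points $x_{i\pm1}$ bound the arc of $\p K$ opposite $x_i$, so $\ell_i>0$ at all other corners. The balance of forces at $x_i$ therefore gives
\[
s_i=-\sum_{j\ne i}\sigma_{ij}\,\ell_i(x_j)>0 .
\]

\smallskip
\emph{Step 5: $k\ge7$ is impossible.} Since $\sum\theta_j=\pi$, we may relabel so that $\theta_1+\theta_2+\theta_3<\pi/2$. For the move \eqref{two} we then have $V_1\cdot V_2<0$. If $\sigma_{12}\le0$, this makes \eqref{Qsigma} positive. The same move on $x_2,x_3$ applies if $\sigma_{23}\le0$. So $\sigma_{12}>0$ and $\sigma_{23}>0$. But the move \eqref{three} has
\[
V_1\cdot V_2>0,\qquad V_2\cdot V_3>0,\qquad V_1\cdot V_3<0,
\]
and $\sigma_{13}<0$. Again \eqref{Qsigma} is positive, a contradiction.

\smallskip
\emph{Step 6: $k=5$ is impossible.} The scalar form $q(f)=-\sum_{i<j}\sigma_{ij}(f_i-f_j)^2$ has the affine functions in its kernel. It descends to the two-dimensional quotient by them. The classes $g_i$ of the indicator functions of the corners satisfy $q(g_i)=s_i>0$ and $q(g_i,g_{i+2})=\sigma_{i,i+2}<0$.

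Suppose $q$ is not positive definite on the quotient. Then $q=u^2-v^2$ for linear forms $u,v$, and $|u(g_i)|>|v(g_i)|$. So $u(g_i)$ and $u(g_{i+2})$ have opposite signs for every $i$, which is impossible around a cycle of length five. Thus $q$ is positive definite. The flex \eqref{two} is non-zero and vanishes at three non-collinear points, so it is not affine. Hence $Q(V)>0$, a contradiction. \QED

\section{Stability of mild repulsion with strong attraction}\label{S:strong}

In this section we show that limits of stable equilibria satisfy the hypotheses of Theorem \ref{T:hard}. The following estimate controls the stiff part of the second variation. Its constant does not depend on the fine structure of $K$.

\begin{lemma}[Flexes nearly preserve near-diameters]\label{L:near}
Let $K$ have constant width $D\in[1,2]$. Let $p$ be balanced, with $|p|\le L$ and Lipschitz constant at most $L$. Then a flex with profile $p$ has Lipschitz constant at most $CL$, with $C$ absolute. Any $L'$-Lipschitz extension $V$ of it to $K$ satisfies
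\begin{equation}\label{near}
\Big|\frac{y-z}{|y-z|}\cdot(V(y)-V(z))\Big|\le C(L+L')\,(D-|y-z|)\qquad(y\ne z\in K).
\end{equation}
\end{lemma}

\pf{Proof} Put $\psi=(P+\tilde P)/D$. From \eqref{width} and \eqref{flex},
\[
(V\circ\xi)'=P'\tau-r\psi e,\qquad |P'|\le Lr .
\]
So $V$ is $CL$-Lipschitz for arclength. The body $K$ contains a disc of radius $1-1/\sqrt3$ and has diameter at most $2$. Hence distance along $\p K$ is comparable to Euclidean distance, which proves the first claim.

Now let $y,z\in\p K$, and choose $\phi$ with $y-z=|y-z|e(\phi)$. Put $g(x)=e(\phi)\cdot V(x)+\psi(\phi)\tau(\phi)\cdot x$. Then
\[
\frac{d}{ds}g(\xi(s))=P'(s)\sin(\phi-s)+r(s)\,(\psi(\phi)-\psi(s))\cos(s-\phi).
\]
Since $\psi$ is Lipschitz and $\pi$-periodic, this is bounded in absolute value by $CL\,r(s)|\sin(s-\phi)|$. Integrating from $\phi$ and from $\phi+\pi$ over intervals of length at most $\pi$ gives
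\[
|g(y)-g(\xi(\phi))|\le CL\,e(\phi)\cdot(\xi(\phi)-y),\qquad
|g(z)-g(\tilde\xi(\phi))|\le CL\,e(\phi)\cdot(z-\tilde\xi(\phi)).
\]
The right sides add up to $CL(D-|y-z|)$. Moreover $g(\xi(\phi))=g(\tilde\xi(\phi))$ by \eqref{diam}, and $g(y)-g(z)=e(\phi)\cdot(V(y)-V(z))$. This proves \eqref{near} on $\p K$. For general $y,z$, prolong the segment between them to a chord. This moves the ends by at most $D-|y-z|$ in total. \QED

Any profile can be balanced by subtracting a linear function. Indeed \eqref{width} and the divergence theorem give, for $b\in\R^2$,
\begin{equation}\label{correct}
c(x\mapsto b\cdot x)=\big(\tfrac\pi2D^2-|K|\big)\,b,\qquad\text{and}\qquad |K|\le D^2 .
\end{equation}

\begin{lemma}[Equilibria have diameter nearly one]\label{L:apriori}
Let $\al\ge2\bt$ and let $\mu$ be a planar equilibrium. Then $\spt\mu$ has diameter at most $5$, and
\begin{equation}\label{moments}
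\iint|x-y|^\al d\mu d\mu\le1,\qquad M(x):=\int|x-y|^\al d\mu(y)\le(1+\al)^2\quad\text{on }\spt\mu .
\end{equation}
There are a set $G\subset\spt\mu$ with $\mu(\R^2\setminus G)\le C\al^{-4}$, and a number $1\le D_\al\le1+C\al^{-1}\log\al$, such that $|x-y|\le D_\al$ for all $x\in\spt\mu$ and $y\in G$.
\end{lemma}

\pf{Proof} Testing the equilibrium equation against $x$ gives
\begin{equation}\label{virial}
\iint|x-y|^\al d\mu d\mu=\iint|x-y|^\bt d\mu d\mu .
\end{equation}
With Jensen's inequality this yields the first bound in \eqref{moments}. The function $M$ is convex, and $\nabla M=\al\nabla W_\bt*\mu$ on $\spt\mu$. Integrate $M(x)\le M(y)+\nabla M(x)\cdot(x-y)$ in $y$ and use H\"older's inequality. This gives $M(x)\le1+\al M(x)^{\bt/\al}$, and the second bound follows since $\bt/\al\le\frac12$. The triangle inequality in $L^\al(\mu)$ bounds the diameter by $2(1+\al)^{2/\al}\le5$.

Let $G=\{y\in\spt\mu:\mu(B_{1/\al}(y))\ge\al^{-6}\}$. Covering the support by $O(\al^2)$ squares of diameter less than $1/\al$ bounds the mass outside $G$. For $x\in\spt\mu$ and $y\in G$ we have $\al^{-6}(|x-y|-1/\al)_+^\al\le M(x)$, which gives the last claim. \QED

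Now fix $\bt$, and let $\mu_\al$ be stable planar equilibria along a sequence $\al\to\infty$. Translate them so that $0\in\spt\mu_\al$. Enclose the set $G_\al$ of Lemma \ref{L:apriori} in a body $K_\al$ of constant width $D_\al$, and put
\[
d\la_\al=|x-y|^{\al-2}d\mu_\al(x)d\mu_\al(y).
\]
By \eqref{moments}, $\la_\al$ has mass at most one, and
\begin{equation}\label{outliers}
\la_\al\big((G_\al\times G_\al)^c\big)=O(\al^{-2}).
\end{equation}
Pass to a subsequence along which $\mu_\al\to\mu$ and $\la_\al\to\la$ narrowly and $K_\al\to K$. Then $K$ has constant width one, $\xi_\al\to\xi$ uniformly, and $r_\al\to r$ weakly-$*$. The measure $\mu$ lives on $K$, and $\la$ lives on the pairs in $K$ at unit distance. The equilibrium equation passes to the limit and gives \eqref{balance}.

\begin{proposition}[Limits of stable equilibria]\label{P:limit}
The measure $\mu$ is a triangle or a dumbbell.
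\end{proposition}

\pf{Proof} We may assume $\mu$ is not a Dirac mass. Let $V_\al\to V$ be uniformly Lipschitz fields, converging locally uniformly, which satisfy \eqref{near} on $K_\al$ with a uniform constant. We claim that $Q(V)\le0$.

Write $\rho=|x-y|$ and $u=(x-y)/\rho$. The stability condition \eqref{stable} implies
\[
\iint|\delta V_\al|^2\omega\,d\mu_\al d\mu_\al-\iint|\delta V_\al|^2d\la_\al\le(\al-2)\iint(u\cdot\delta V_\al)^2d\la_\al .
\]
The left side tends to $Q(V)$. On the right, the pairs outside $G_\al\times G_\al$ contribute $O(\al^{-1})$ by \eqref{outliers}. The pairs with $\rho<1-\al^{-3/4}$ contribute $O(\al e^{-\al^{1/4}/2})$. For the remaining pairs, \eqref{near} gives $|u\cdot\delta V_\al|\le C\al^{-3/4}$, so they contribute $O(\al^{-1/2})$. This proves the claim.

First take $V_\al=V$ Lipschitz and compactly supported in the interior of $K$. For large $\al$ it extends the zero flex of $K_\al$, so the claim applies. Since $\delta V=0$ holds $\la$-almost everywhere, $Q(V)\le0$ forces $V$ to be constant on $\spt\mu$. As $V$ was arbitrary, $\spt\mu\subset\p K$.

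Next let $p$ be Lipschitz on $\R^2$ and balanced on $K$. The vectors $c(p)$ computed on $K_\al$ tend to zero. By \eqref{correct} there are $b_\al\to0$ such that $p-b_\al\cdot x$ is balanced on $K_\al$. Normalize $Z_\al(0)=0$, and extend the corresponding flexes to uniformly Lipschitz fields $V_\al$ on $\R^2$. We have $P_\al\to P$ and $Z_\al\to Z$ uniformly. So a subsequence of $V_\al$ converges to an extension of the flex $V$ of $K$ with profile $p$. By Lemma \ref{L:near} and the claim, $Q(V)\le0$.

Finally, any bounded balanced $p$ is a limit of Lipschitz functions in $L^2(\mu+\kappa)$. By \eqref{correct} these may be taken balanced. The functions $Z$ then converge uniformly, so the flexes converge in $L^2(\mu)$. Since $\la_1\le2\mu$, the form $Q$ is continuous on $L^2(\mu)$. Thus $Q\le0$ on all flexes, and Theorem \ref{T:hard} applies. \QED

\section{Identifying stable equilibria and long-time limits}\label{S:identify}

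We keep the notation of Section \ref{S:strong}. The next proposition shows that no stray mass, however small, survives near a triangle. Its last step is a stability version of \cite[Lemma 3.4]{LM}.

\begin{proposition}[Approximate triangles are exact]\label{P:exact}
If $\mu$ is a triangle, then so is $\mu_\al$ for all large $\al$.
\end{proposition}

\pf{Proof} Write $\mu=\sum_{i=1}^3M_i\delta_{v_i}$, $U=W*\mu_\al$ and $\gamma=\al-2$. By \eqref{balance}, $\la(\{(v_i,v_j)\})=M_iM_j$ for $i\ne j$. Let $C_0$ bound $|\nabla^2W_\bt|$ on $B_6(0)$. Fix $0<\eta<\min\{\frac18,\min_iM_i/(16C_0)\}$, and put $B_i=B_\eta(v_i)$.

\smallskip
\emph{Each $B_i$ contains exactly one point of $\spt\mu_\al$.} Take $i=1$. For $j=2,3$ and large $\al$, the convergence of $\la_\al$ provides a point $z_j\in B_1\cap\spt\mu_\al$ with
\[
\int_{B_j}|z_j-y|^\gamma d\mu_\al(y)\ge M_j/2 .
\]
Let $x\in B_1\cap\spt\mu_\al$ with $d:=|x-z_j|>0$. We claim that
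\begin{equation}\label{cone}
|(x-z_j)\cdot(v_1-v_j)|<d/2 .
\end{equation}
Put $a=|x-y|$ and $b=|z_j-y|$. Then
\[
(\nabla W_\al(x-y)-\nabla W_\al(z_j-y))\cdot(x-z_j)\ge\tfrac12(a^\gamma-b^\gamma)(a^2-b^2)\ge0 .
\]
If \eqref{cone} fails, then $|a^2-b^2|\ge d/2$ and $a^2,b^2\le2$ for $y\in B_j$. Hence $|a^\gamma-b^\gamma|\ge b^\gamma(1-e^{-\gamma d/8})$ there. Since $\nabla U(x)=\nabla U(z_j)=0$, integration in $y$ gives
\[
\frac{1-e^{-\gamma d/8}}{d}\le\frac{8C_0}{M_j}.
\]
The left side decreases in $d\le2\eta$, and at $d=2\eta$ it tends to $1/(2\eta)$. This contradicts the choice of $\eta$ for large $\al$, and proves \eqref{cone}.

The unit vectors $v_1-v_2$ and $v_1-v_3$ make the angle $\pi/3$. So no non-zero vector satisfies the inequality in \eqref{cone} for both of them. Applying this to $z_2-z_3$ gives $z_2=z_3$, and applying it to $x-z_2$ gives $x=z_2$. Call this point $v_1^\al$.

\smallskip
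\emph{There are no other points.} We first note that for $x\in\spt\mu_\al$ and any unit vector $w$,
\begin{equation}\label{single}
\nabla^2U(x)[w,w]\ge-\mu_\al(\{x\}).
\end{equation}
To see this, take $V=\chi w$ in \eqref{stable}, where $\chi$ is a cutoff shrinking to $x$. Then divide by $2\int\chi^2d\mu_\al$ and use $|\nabla^2W(0)[w,w]|\le1$.

Suppose that $x_\al\in\spt\mu_\al\setminus\bigcup B_i$ along a subsequence, and $x_\al\to x$. By Lemma \ref{L:apriori}, all limit points of the supports lie in the Reuleaux triangle $R=\bigcap\overline{B_1(v_i)}$. Since $x$ is not a vertex, at most one point of $R$ is at unit distance from $x$, and that point is a vertex. After relabeling, we may thus assume that $|x-y|<1$ for all $y\in R\setminus\{v_1\}$. So the attraction exerted on $x_\al$ by all mass other than the atom at $v_1^\al$ is exponentially small, together with its derivative.

Put $\Lambda_\al=\mu_\al(\{v_1^\al\})|x_\al-v_1^\al|^\gamma$. Either $|x-v_1|<1$ and $\Lambda_\al\to0$, or $|x-v_1|=1$ and $\nabla U(x_\al)=0$ gives $\Lambda_\al\to|\int(x-y)\omega(x,y)\,d\mu(y)|$. In both cases $\lim\Lambda_\al<\int\omega(x,y)\,d\mu(y)$. For a unit vector $w\perp x_\al-v_1^\al$, therefore,
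\[
\nabla^2U(x_\al)[w,w]\le\Lambda_\al-\int\omega(x,y)\,d\mu(y)+o(1)
\]
stays below a negative constant. Since $\mu_\al(\{x_\al\})\to0$, this contradicts \eqref{single}.

So $\spt\mu_\al$ consists of three non-collinear points. In equilibrium each pair force must then vanish, and all three distances equal one. \QED

\pf{Proof of Theorem \ref{T:stable}} Let $\mu_\al$ be stable equilibria which are not triangles, along a sequence $\al\to\infty$. By Propositions \ref{P:limit} and \ref{P:exact}, a subsequence converges, after translation, to a dumbbell $\mu$. The supports are uniformly bounded, so the convergence holds in $d_2$. Since $W(x)\ge-\min\{|x|^\bt,1\}/\bt$, we also have $\liminf\cE(\mu_\al)\ge-\frac1{2\bt}$ along this subsequence. Both assertions follow. \QED

\pf{Proof of Theorem \ref{T:assembly}} (a) After a linear change of variables, \eqref{ode} is the gradient flow of a $C^2$ function. This function is definable in the o-minimal structure of the real exponential field \cite{Wilkie}. Trajectories are bounded, because the barycenter is conserved and the energy decreases. Bounded trajectories of definable gradients have finite length \cite{Kurdyka}, so each one converges to a critical point.

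Now let $g$ be a $C^1$ map with everywhere invertible derivative. By \cite{LPPSJR}, only a null set of orbits of $g$ converge to fixed points at which $Dg$ has an eigenvalue of modulus greater than one. Apply this to the time-one map of \eqref{ode}. It shows that for almost every initial configuration the Hessian at the limit is non-negative. The limit is then a stable equilibrium, and Theorem \ref{T:stable} applies.

(b) It suffices to show that for large $\al$ every critical point with non-negative Hessian is a triangle. Suppose not. Since the masses are fixed, Theorem \ref{T:stable} gives a sequence $\al\to\infty$ of such configurations, centered at $0$, in which every particle tends to one of two points $a,b$ with $|a-b|=1$. If only one of these points is used, \eqref{virial} shows that all particles coincide. The Hessian is then negative on displacements of mean zero. So both points are used.

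Let $\langle\cdot,\cdot\rangle$ be the scalar product with weights $m_i$. Put
\[
c_{ij}=m_im_j|x_i-x_j|^{\al-2},\qquad (Lf)_i=m_i^{-1}\sum_jc_{ij}(f_i-f_j).
\]
The equilibrium equation says that each coordinate $f$ of the configuration satisfies $Lf=f$. Let $z$ be the coordinate in the direction $b-a$. It is bounded away from zero, with opposite signs on the two clusters. For $f=z\chi$, the identity $Lz=z$ gives
\[
\langle f,(L-1)f\rangle=\sum_{i<j}c_{ij}z_iz_j(\chi_i-\chi_j)^2 .
\]
For large $\al$, the weights $c_{ij}/(m_im_j)$ are at least $(3/4)^{\al-2}$ between the clusters and at most $(1/4)^{\al-2}$ within them. Each difference within a cluster is a sum of two differences between clusters. Hence the sum is negative unless $\chi$ is constant.

It follows that the other coordinate is a multiple of $z$, so the configuration is collinear. Since $N\ge3$, there is an $f$ of mean zero which is not a multiple of $z$. The Hessian on the displacement by $f$ normal to the line is a positive multiple of $\langle f,(L-1)f\rangle<0$. This is a contradiction. \QED

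\pf{Proof of Corollary \ref{C:pde}} The set of data in question is $d_\infty$-open, and finitely supported measures are dense in it. By Theorem \ref{T:assembly}(a), so are those which converge to a triangle. The flow of \eqref{pde} is $d_\infty$-continuous on bounded time intervals, by Gronwall's inequality. So it remains to show that all data $d_\infty$-close to such a limit triangle $\hat\mu$ converge to a triangle.

The energy bound forces each mass of $\hat\mu$ to be at least $\ep$. Thus $\nabla^2W*\hat\mu\ge\frac12(\al-\bt)\ep-1>0$ at its vertices, for large $\al$. Nearby data consist of three small clusters with the same masses. As long as these stay near a triangle, their diameters decay exponentially. Their barycenters solve the three-particle system up to errors of the order of the diameters. The triangle is a non-degenerate minimum of that system modulo rigid motions. Hence the clusters do stay near a triangle, and converge to one. \QED

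\appendix
\section{Spherical designs and the failure of self-assembly}

Call a finite set $X\subset\R^n$ of diameter one \emph{locked} if the following two conditions hold.
\begin{itemize}
\item[(i)] Any field $V$ on $X$ which preserves the unit distances to first order is an infinitesimal rigid motion.
\item[(ii)] At $X$, the gradient of $F=\sum_{x,y}|x-y|^\bt$ is a combination, with all coefficients positive, of the gradients of the unit distances.
\end{itemize}
In the plane, Section \ref{S:hard} exploits the failure of (i) for Reuleaux polygons other than the triangle.

\begin{lemma}[A locked set which is not a simplex]\label{L:locked}
For each $n\ge22$ there is a locked set of $n+253$ points in $\R^n$.
\end{lemma}

\pf{Proof} First let $n=22$. The McLaughlin configuration $X$ consists of $275$ unit vectors with mutual inner products $\frac16$ and $-\frac14$. It is a spherical $4$-design \cite{DGS}: averages $E$ over $X$ of polynomials of degree at most four equal their spherical averages. We verify (i) and (ii) before rescaling to diameter one.

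Off the diagonal, any function $g(x\cdot y)$ agrees with an affine function of $x\cdot y$. So $E_y[g(x\cdot y)(x-y)]$ is a fixed multiple of $x$. The multiple is positive if $g\ge0$ does not vanish at both inner products. This gives (ii).

For (i), subtract a rigid motion so that $EV=0$ and $M:=E[V\otimes x]$ is symmetric. Put $h=V\cdot x$ and $T=E[V\otimes x\otimes x]$, and let $\|\cdot\|$ denote the $L^2$ norm for $E$. Since $V$ preserves the diameters to first order,
\[
0=S:=\tfrac12E_xE_y\big[(\tfrac16-x\cdot y)\,((x-y)\cdot\delta V)^2\big].
\]
Expanding with the design property gives
\begin{align*}
S={}&\Big(\frac16+\frac2n\Big)\|h\|^2+\frac{\|V\|^2}{6n}+\frac{(Eh)^2+|M|^2}6\\
&-|E[hx]|^2+2E[h\,x\cdot Mx]-\sum_{i,j,k}T_{ijk}T_{jik}.
\end{align*}
Bessel's inequality for spherical harmonics of degrees one and two yields
\[
\|V\|^2\ge n|M|^2+\tfrac12n(n+2)|T|^2,\qquad |E[hx]|^2\le\|h\|^2/n .
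\]
Also $\|x\cdot Mx\|\le|M|/\sqrt n$. With $n=22$ we obtain
\[
S\ge\tfrac16\|h\|^2+\tfrac13|M|^2-\tfrac2{\sqrt{22}}\|h\|\,|M|+|T|^2 .
\]
This is positive definite, because $\frac1{18}>\frac1{22}$. So $h$, $M$ and $T$ vanish. Then $S=\|V\|^2/(6n)$, and $V=0$.

After rescaling, $X$ lies on a sphere of radius less than $1/\sqrt2$. To raise the dimension by one, add an apex at unit distance from all points. This preserves the bound on the radius, and it preserves (ii). It also preserves (i), by the usual coning argument \cite{Whiteley}. Namely, after subtracting a rigid motion, $V$ is normal to the base at the base points. The new edges force this normal component to be affine, so $V$ is a rigid motion. \QED

\pf{Proof of Theorem \ref{T:high}} Let $X$ be the set from Lemma \ref{L:locked}. Modulo rigid motions, $X$ is a strict local maximizer of $F$ among configurations of diameter at most one. Otherwise, normalized differences would converge to a field $V\ne0$, orthogonal to the rigid motions, which to first order lengthens no unit distance and does not decrease $F$. By (ii) it would preserve all unit distances, contradicting (i).

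Let $\mathcal N$ be a small closed tubular neighbourhood of the congruent copies of $X$. For large $\al$, the minimum of the energy on $\p\mathcal N$ exceeds the energy of $X$. If not, a limit of offending configurations would lie on $\p\mathcal N$, have diameter at most one, and satisfy $F\ge F(X)$. So all trajectories starting near $X$ remain in $\mathcal N$. They converge, as in the proof of Theorem \ref{T:assembly}(a), and their limits consist of $N$ distinct points. \QED

\end{document}
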